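\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lim}{Lim}

\title[Complete duality for martingale transport with stopping]{Martingale optimal transport with stopping: complete duality and its critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{martingale optimal transport, optimal stopping, American options, concave envelope, dual attainment, irreducible convex paving}

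\begin{document}

\begin{abstract}
We maximize the value of an optimal stopping problem over continuous martingales in $\R^d$ with finitely many prescribed marginals. For a nonnegative Borel payoff, we characterize the value as an attained minimum over two families of convex functions. This holds for all marginals if $d\le2$, and in every dimension if there are only countably many nontrivial irreducible components. In particular, the concave envelope theorem of Bayraktar, Cox and Stoev extends to arbitrary terminal laws, Borel payoffs and dimensions. The restriction $d\le2$ is sharp: in $\R^3$ we give compactly supported marginals and a smooth payoff with no measurable dual optimizer. In $\R^{11}$ we give a bounded Borel payoff with a duality gap.
\end{abstract}

\maketitle

\section{Introduction}
This article determines the dimensions in which martingale optimal transport with stopping has a complete duality theory. Fix times $0=t_0<\dots<t_n=T$, laws $\mu_0,\dots,\mu_n$ on $\R^d$ that increase in convex order, and a Borel payoff $f:[0,T]\times\R^d\to[0,\infty]$. We study
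\begin{equation}\label{problem}
V=\sup_M\ \sup_\tau\ \E[f(\tau,M_\tau)].
\end{equation}
Here $M$ ranges over continuous martingales with $M_{t_i}\sim\mu_i$ for all $i$, and $\tau$ over stopping times with values in $[0,T]$. The filtration is generated by a real Brownian motion and an independent initial $\sigma$-field $\mathcal F_0$. Thus $V$ is the highest price of an American option that is consistent with the given marginals.

Bayraktar, Cox and Stoev \cite{BCS} treated $d=n=1$, a deterministic initial value, a finitely supported terminal law and a bounded Lipschitz payoff $f(x)$. Using the measure-valued martingales of \cite{CK}, they identified $V$ as a concave envelope on a simplex. Herrmann and Stebegg \cite{HS} then proved duality and dual attainment for c\`adl\`ag martingales and Borel $f(x)$, with two marginals on the line. For a deterministic initial value the problem is one of moment persuasion, and Dworczak and Kolotilin \cite{DK} obtained attainment in $\R^d$ for Lipschitz payoffs and compact support. Other duality results for American options are in \cite{HN,ADOT,GO}, and optimal hedges for two exercise dates on the line are studied in \cite{Lim,HNo}. For European claims, complete duality on the line is due to Beiglb\"ock, Nutz and Touzi \cite{BNT} and, with several periods, to Nutz, Stebegg and Tan \cite{NST}. De March \cite{DM} extended \cite{BNT} to $d=2$, and to every $d$ under the continuum hypothesis, in a formulation that does not require the static payoffs to be measurable. Attainment for several assets with prescribed one-dimensional marginals is proved in \cite{CLS}.

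We reduce \eqref{problem} to a linear program that records whether the option has been exercised, as in Hobson and Neuberger \cite{HN}. Its dual variables are convex on each cell of the irreducible paving of De March and Touzi \cite{DMT}. Following the scheme of \cite{BNT,HS}, we obtain duality from Choquet's theorem and a closedness property of the dual set. The difficulty is that minimizing sequences converge only up to an affine function on each cell, and the limits must be matched where cells touch. We show that this can be done measurably in the plane. In $\R^3$ it can require solving a cohomological equation over an irrational rotation. Rotations were used for a related purpose in classical transport with infinite costs \cite{BLS}. Here the payoff is smooth, and the rotation is produced by the marginals alone.

Our main result, Theorem~\ref{main}, implies that duality with attainment holds for all marginals and all Borel payoffs \emph{if and only if $d\le2$}. In higher dimensions it holds under a condition that covers irreducible marginals and the case of a single terminal law. To our knowledge the positive statement is new both for $d\ge2$ and for more than two marginals on the line, and the counterexamples are new as well.

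Section~\ref{sec:form} introduces the linear program and its dual. Section~\ref{sec:main} states the main theorem and proves its positive parts. Section~\ref{sec:ex} contains the counterexamples, and two auxiliary lemmas are proved in the appendix.

\section{Problem formulation}\label{sec:form}
Let $\mathcal P$ be the set of probability measures on $\R^d$ with finite first moment, and assume $\mu_i\in\mathcal P$. For finite measures with first moments, $\mu\preceq\nu$ means that $\mu(g)\le\nu(g)$ for every Lipschitz convex $g$. By Strassen's theorem \cite{Str}, this holds exactly when a martingale kernel carries $\mu$ to $\nu$. We write $\mathcal M(\mu,\nu)$ for the set of martingale couplings $\pi=\mu(dx)\pi_x(dz)$, and $(X,Z)$ for the canonical pair.

Split $[0,T]$ into the $m=2n+1$ consecutive \emph{windows}
\[
J_1=\{t_0\},\quad J_2=(t_0,t_1),\quad J_3=\{t_1\},\quad\dots,\quad J_m=\{t_n\}.
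\]
Let $s_{k-1}=\inf J_k$ and $s_k=\sup J_k$, and let $\nu_k$ be the law prescribed at time $s_k$. Put $f_k(x)=\sup_{t\in J_k}f(t,x)$ and $\ff=(f_1,\dots,f_m)$. These functions are upper semianalytic, hence universally measurable.

A \emph{plan} is a family of finite measures $(\alpha_k,\beta_k)_{0\le k\le m}$ and $(\theta_k)_{1\le k\le m}$ such that
\begin{equation}\label{plan}
\beta_0=0,\qquad\alpha_k+\beta_k=\nu_k,\qquad
\alpha_{k-1}\preceq\theta_k+\alpha_k,\qquad\theta_k+\beta_{k-1}\preceq\beta_k.
\end{equation}
The mass $\theta_k$ is exercised during $J_k$, and $\alpha_k$ is still unexercised after $J_k$. Let $S(\ff)$ be the supremum of $\sum_k\theta_k(f_k)$ over all plans.

Every plan is realized by a martingale $X_0,Y_1,X_1,\dots,Y_m,X_m$ with an exercise index $\kappa\in\{1,\dots,m,\infty\}$. Start with $X_0\sim\nu_0$. If $\kappa<k$, set $Y_k=X_{k-1}$. Otherwise move from $X_{k-1}$ to $Y_k$ by a martingale kernel from $\alpha_{k-1}$ to $\theta_k+\alpha_k$, and declare $\kappa=k$ with probability $\frac{d\theta_k}{d(\theta_k+\alpha_k)}(Y_k)$. Then set $X_k=Y_k$ if $\kappa>k$. If $\kappa\le k$, move from $Y_k$ to $X_k$ by a martingale kernel from $\theta_k+\beta_{k-1}$ to $\beta_k$. By induction, $X_k$ has law $\alpha_k$ on $\{\kappa>k\}$ and $\beta_k$ on $\{\kappa\le k\}$, and $Y_k$ has law $\theta_k$ on $\{\kappa=k\}$. The following lemma is proved in the appendix.

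\begin{lemma}\label{static}
We have $V=S(\ff)$. The value does not change if all right-continuous martingales on arbitrary filtered spaces are allowed.
\end{lemma}

Now fix $\mu\preceq\nu$ in $\mathcal P$. By \cite[Theorem 2.1]{DMT} there are $\hat\pi\in\mathcal M(\mu,\nu)$ and a Borel set $A$ with $\mu(A)=1$ on which $K(x):=\overline{\operatorname{conv}}\supp\hat\pi_x$ has the following properties. The map $K$ is Borel into the Polish space of closed convex sets, and $x\in\ri K(x)$, where $\ri$ denotes relative interior. Distinct sets $K(x)$ have disjoint relative interiors. Finally, $Z\in K(X)$ a.s.\ under every $\pi\in\mathcal M(\mu,\nu)$. We call the sets $K(x)$, $x\in A$, the \emph{cells}.

\begin{definition}
A cell is \emph{free} if it is one-dimensional and its relative interior meets no other cell. It is \emph{exceptional} if it is neither free nor a point. The pair $(\mu,\nu)$ is \emph{tame} if $A$ can be chosen so that only countably many cells are exceptional.
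\end{definition}

A pair is tame whenever it has only countably many cells that are not points. This includes irreducible pairs (one cell), pairs with $\mu$ purely atomic, and $\mu=\nu$. The next lemma is also proved in the appendix.

\begin{lemma}\label{planar}
If $d\le2$, every pair $\mu\preceq\nu$ is tame.
\end{lemma}

We use two standard facts about a probability $p\in\mathcal P$.
\begin{enumerate}[label=(F\arabic*)]
\item If $p$ is carried by a convex set, its barycenter belongs to that set. The set need not be closed or measurable; the proof is by supporting hyperplanes and induction on the dimension. Applied to epigraphs, this gives Jensen's inequality for arbitrary convex functions.
\item Every point of $\ri\overline{\operatorname{conv}}\supp p$ is the barycenter of a probability with bounded density with respect to $p$. Indeed, these barycenters form a convex set whose closure contains $\supp p$.
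\end{enumerate}

\begin{definition}\label{adm}
Let $g:\R^d\to[0,\infty]$. A pair of Borel functions $\phi,\psi:\R^d\to\R$ is \emph{admissible} for $(\mu,\nu,g)$ if for every cell $K$ there are convex functions $\Phi_K,\Psi_K:K\to(-\infty,\infty]$ such that
\begin{enumerate}[label=(\roman*)]
\item $\Phi_K+g\le\Psi_K$ on $K$;
\item under every $\pi\in\mathcal M(\mu,\nu)$, a.s., $\Phi_{K(X)}=\phi$ and $\Psi_{K(X)}=\psi$ at both $X$ and $Z$.
\end{enumerate}
\end{definition}

Finite convex functions with $\psi-\phi\ge g$ are admissible. In general, (ii) for $\hat\pi$ shows that $\Phi_{K(x)}$ and $\Psi_{K(x)}$ are finite on $\ri K(x)$ for $\mu$-a.e.\ $x$. They therefore have supporting affine functions at $x$, and we can define
\[
\langle\psi\rangle=\sup_{\pi\in\mathcal M(\mu,\nu)}\int\big(\pi_x(\psi)-\psi(x)\big)\,\mu(dx)\in[0,\infty].
\]
This equals $\nu(\psi)-\mu(\psi)$ when $\psi$ is integrable. It is one of the extended integrals of \cite{DM}, and on the line it is the integral of \cite{BNT}.

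A \emph{hedge} for $\ff$ is a family $(\phi_k,\psi_k)_{1\le k\le m}$ whose $k$th pair is admissible for $(\nu_{k-1},\nu_k,f_k)$. Set $\phi_k=\psi_k=0$ for $k=0$ and $k=m+1$. Put $h_k=\psi_k-\phi_k$, which is nonnegative $(\nu_{k-1}+\nu_k)$-a.e. The \emph{cost} of the hedge is
\begin{equation}\label{cost}
\sum_{k=1}^m c_k,\qquad c_k=\langle\psi_k\rangle+\nu_{k-1}\big((h_k-h_{k-1})^+\big),
\end{equation}
where $\langle\psi_k\rangle$ refers to the pair $(\nu_{k-1},\nu_k)$. Let $D=D(\ff)$ be the infimum of the costs of all hedges. For integrable functions the cost equals $\sum_{k=0}^m\nu_k(\lambda_k)$, where
\begin{equation}\label{lambda}
\lambda_k=\max\{\phi_k-\phi_{k+1},\ \psi_k-\psi_{k+1}\}.
\end{equation}
In financial terms, the seller buys the European claims $\lambda_k(M_{s_k})$. In window $k$ the seller is short a subgradient of $\phi_k$ before exercise and a subgradient of $\psi_k$ afterwards.

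If $n=1$ and $f$ does not depend on time, the windows $\{0\}$ and $\{T\}$ can be dropped:
\begin{equation}\label{onewindow}
V=\sup_{\mu_0\preceq\theta\preceq\mu_1}\theta(f),\qquad
D=\inf\big\{\langle\psi\rangle+\mu_0(\psi-\phi)\big\},
\end{equation}
with $(\phi,\psi)$ admissible for $(\mu_0,\mu_1,f)$. The first formula follows from optional stopping and from the plan with $\theta_2=\theta$ and $\theta_1=\theta_3=0$. For the second, note that \eqref{cost} is at least $\langle\psi_2\rangle+\mu_0(h_2)$, with equality if one pair is used in all three windows. In particular, attainment is the same for both forms of $D$. If $\mu_0$ is a Dirac mass, the plan just described needs no randomness at time $0$. We may then take $\mathcal F_0$ trivial, as in \cite{BCS}.

\section{Dual characterization of the value function using convex pavings}\label{sec:main}

\begin{theorem}\label{main}
Let $V$ be given by \eqref{problem}.
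\begin{enumerate}[label=\normalfont(\roman*)]
\item We always have $V\le D$. If the $f_k$ are bounded and upper semicontinuous, then $V=D$, and the infimum may be restricted to Lipschitz convex functions on $\R^d$.
\item Suppose that $d\le2$ or, more generally, that every pair $(\mu_{i-1},\mu_i)$ is tame. Then $V=D$ for every Borel $f\ge0$, and the infimum is attained whenever it is finite.
\item For every $d\ge3$ there are compactly supported $\mu_0\preceq\mu_1$ and a payoff $0\le f\in C_c^\infty(\R^d)$ for which the infimum is finite and not attained.
\item For every $d\ge11$ there are compactly supported $\mu_0\preceq\mu_1$ and a Borel set whose indicator $f$ satisfies $V<D$.
\end{enumerate}
\end{theorem}

The setting of \cite{BCS} is always tame, so we obtain the following extension of its concave envelope theorem. For a Borel function $f:\R^d\to[0,\infty]$ and $\xi\in\mathcal P$, put $\bar f(\xi)=f(\int x\,\xi(dx))$. Let $U(\mu)$ be the value \eqref{problem} for $n=1$, a deterministic initial value and terminal law $\mu$.

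\begin{corollary}\label{envelope}
For every $d$ and every $\mu\in\mathcal P$,
\[
U(\mu)=\min\big\{\mu(\psi):\ \psi:\R^d\to[0,\infty]\text{ Borel},\ \ \xi(\psi)\ge\bar f(\xi)\text{ for all }\xi\in\mathcal P\big\}.
\]
Some minimizer agrees $\mu$-a.e.\ with a convex majorant of $f$. On the simplex of laws carried by a given finite set, $U$ is the smallest concave majorant of $\bar f$.
\end{corollary}

\subsection{Proof of Theorem \ref{main}}
We begin with weak duality, which also gives a bound on the $h_k$.

\begin{lemma}\label{weak}
If $\ff$ is universally measurable and has a hedge of cost $c$, then $S(\ff)\le c$. For any hedge of cost $c$, both $\nu_{k-1}(h_k)$ and $\nu_k(h_k)$ are at most $c$.
\end{lemma}

\begin{proof}
Realize a plan as in Section~\ref{sec:form}, and let $\mathcal G$ be the information available at $X_{k-1}$. Condition on $\mathcal G$, write $K=K(X_{k-1})$, and let $\ell$ be an affine function supporting $\Phi_K$ at $X_{k-1}$. Condition further on the information available at $Y_k$, which includes the event $\{\kappa=k\}$. By (F1), on $\{\kappa=k\}$ the conditional mean of $\psi_k(X_k)$ is at least
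\[
\Psi_K(Y_k)\ge\ell(Y_k)+f_k(Y_k).
\]
On $\{\kappa>k\}$ the conditional mean of $\phi_k(X_k)$ is at least $\ell(Y_k)$. On $\{\kappa<k\}$ we have $\E[\psi_k(X_k)|\mathcal G]\ge\psi_k(X_{k-1})$. Together these give
\begin{multline}\label{conditional}
\E\big[f_k(Y_k)\one_{\{\kappa=k\}}+h_k(X_k)\one_{\{\kappa>k\}}\,\big|\,\mathcal G\big]\\
\le\E[\psi_k(X_k)|\mathcal G]-\psi_k(X_{k-1})+h_k(X_{k-1})\one_{\{\kappa\ge k\}}.
\end{multline}
Taking expectations, we get
\[
\theta_k(f_k)+\alpha_k(h_k)\le\langle\psi_k\rangle+\alpha_{k-1}(h_k)\le c_k+\alpha_{k-1}(h_{k-1}).
\]
By induction, $\sum_{j\le k}\theta_j(f_j)+\alpha_k(h_k)\le\sum_{j\le k}c_j$, which proves the first claim. For the second, use the same inequalities with payoff zero and the plan $\alpha_k=\nu_k$, $\theta_k=0$.
\end{proof}

\begin{proposition}\label{usc}
On bounded upper semicontinuous $\ff\ge0$, the functional $S$ is continuous along decreasing sequences and equals the infimal cost of Lipschitz convex hedges.
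\end{proposition}

\begin{proof}
Let $e_r(x)=(|x|-r)^+$. Every measure in a plan has mass at most one, and its integral of $e_r$ is at most $\nu_m(e_r)$. Hence the set of plans is weakly compact. Upper semicontinuous functions on a compact set have maxima that converge along decreasing sequences, and the first claim follows. By this and Lemma~\ref{weak}, it suffices to find Lipschitz convex hedges of cost close to $S(\ff)$ when $\ff$ is bounded and continuous.

Consider the vector space of families $F=(g_k,a_k,b_k)$ of continuous functions of at most linear growth. The indices are $1\le k\le m$ for $g_k,b_k$, and $0\le k\le m$ for $a_k$. Let $p(F)$ be the infimum of $\sum_{k=0}^m\nu_k(\lambda_k)$ over continuous $\lambda_k$ of at most linear growth and Lipschitz convex $\phi_k,\psi_k$ (zero for $k=0,m+1$) such that
\begin{equation}\label{HB}
g_k\le\psi_k-\phi_k,\qquad a_k\le\lambda_k-\phi_k+\phi_{k+1},\qquad b_k\le\lambda_k-\psi_k+\psi_{k+1}.
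\end{equation}
These constraints can always be met, and the convex order gives $p(F)\ge\sum_k\nu_k(a_k)$. So $p$ is finite and sublinear. The Hahn--Banach theorem yields a linear $\Lambda\le p$ with $\Lambda(\ff,0,0)=p(\ff,0,0)$. It is positive because $p(F)\le0$ for $F\le0$.

Let $E_r$ be the family with all entries $e_r$. Taking $\phi_k=0$, $\psi_k=e_r$ and $\lambda_k=2e_r$ shows that $p(E_r)\to0$ as $r\to\infty$. Suppose $F^i\downarrow0$. By Dini's theorem there is a constant $C$ such that, for all $\varepsilon>0$ and $r\ge1$, eventually $F^i\le\varepsilon+CE_r$. Thus $\Lambda(F^i)\to0$. By the Daniell--Stone theorem, $\Lambda$ is integration against finite measures $(\theta_k,\alpha_k,\beta_k)$ with first moments. Put $\beta_0=0$.

Apply $\Lambda\le p$ to families for which \eqref{HB} holds with equality. Letting a single $\lambda_k$, a single $\phi_k$ or a single $\psi_k$ be nonzero gives the three conditions in \eqref{plan}, respectively. Hence $p(\ff,0,0)=\sum_k\theta_k(f_k)\le S(\ff)$. Finally, functions that satisfy \eqref{HB} for $(\ff,0,0)$ form a hedge. By \eqref{lambda} its cost is at most $\sum_k\nu_k(\lambda_k)$.
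\end{proof}

We turn to tame pairs. After discarding a $\mu$-null set we may assume that the cells form a Borel set $\mathcal C$. Let $B$ be the union of the relative interiors of the free cells. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kec}, $B$ is Borel, and the free cell containing $z\in B$ is a Borel function of $z$.

\begin{lemma}\label{domination}
If $(\mu,\nu)$ is tame, then $\hat\pi$ can be chosen so that the law of $(K(X),Z)$ under any $\pi\in\mathcal M(\mu,\nu)$ is absolutely continuous with respect to its law under $\hat\pi$.
\end{lemma}

\begin{proof}
For an exceptional cell $K$, the measures $\pi(K(X)=K,\,Z\in\cdot)$ are all dominated by $\nu$. By the Halmos--Savage lemma, countably many of them have the same common null sets as the whole family. Mix $\hat\pi$ with these couplings, for all exceptional cells. This does not change $K(\cdot)$ outside a null set.

On the other cells the law does not depend on $\pi$. If $K(X)$ is a point, then $Z=X$. The event that $K(X)$ is free and $Z\in\ri K(X)$ coincides a.s.\ with $\{Z\in B\}$. On it $K(X)$ is a function of $Z$, so this part of the law is determined by $\nu$. Given a free cell $K(X)$, the remaining mass lies on at most two endpoints. Their weights are determined by the total mass and by $\E[Z|K(X)]=\E[X|K(X)]$.
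\end{proof}

The next proposition is the main step.

\begin{proposition}\label{closed}
Suppose that all pairs $(\nu_{k-1},\nu_k)$ are tame. Let $0\le\ff^i\uparrow\ff$ be arbitrary functions with $c:=\sup_iD(\ff^i)<\infty$. Then $\ff$ has a hedge of cost at most $c$.
\end{proposition}

\begin{proof}
Take hedges for $\ff^i$ of cost at most $c+1/i$. By Koml\'os' theorem \cite{Kom}, an $L^1$-bounded sequence has forward convex combinations that converge a.e.\ to a finite limit; ``forward'' means that the $i$th combination uses only indices $\ge i$. Whenever we use this, we apply the same combinations to the whole hedge and to all auxiliary functions. The result is again a hedge for $\ff^i$ of cost at most $c+1/i$, and limits obtained earlier are preserved.

We carry out Step 1 for every $k$ before passing to Steps 2 and 3. We drop $k$ from the notation, write $(\mu,\nu)=(\nu_{k-1},\nu_k)$, and take $\hat\pi$ from Lemma~\ref{domination}.

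\emph{Step 1: convergence modulo affine functions.}
The functions $G^i(x)=\hat\pi_x(\psi^i)-\psi^i(x)\ge0$ are bounded in $L^1(\mu)$. The $h^i$ are bounded in $L^1(\mu+\nu)$ by Lemma~\ref{weak}. We may thus assume that both sequences converge a.e., and we write $h$ for a real Borel version of $\lim h^i$. Shrink $A$ so that for $x\in A$ we have $\sup_iG^i(x)<\infty$, and $\psi^i=\Psi^i_{K(x)}$ at $x$ and $\hat\pi_x$-a.e. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec}, after discarding another null set there is a Borel map $o:\mathcal C\to A$ with $K(o(K))=K$.

For $u\in L^1(\hat\pi_{o(K)})$, let $\Pi_Ku$ be the affine function with coefficient vector of least norm such that
\[
\int\big(u(z)-\Pi_Ku(z)\big)\,\frac{(1,z)}{1+|z|}\,\hat\pi_{o(K)}(dz)=0.
\]
The map $\Pi_K$ is linear and bounded, and it reproduces affine functions on $K$. Put
\[
\ell^i_K=\Pi_K\psi^i,\qquad\Theta^i(K,z)=\psi^i(z)-\ell^i_K(z).
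\]
The function $\Theta^i$ is jointly Borel.

Fix $K$, and let $u^i\ge0$ be $\Psi^i_K$ minus a supporting affine function at $o(K)$. Then $\Psi^i_K-\ell^i_K=u^i-\Pi_Ku^i$ on $K$, and $\hat\pi_{o(K)}(u^i)=G^i(o(K))$ is bounded in $i$. Hence there is a constant $C_K$ with $|\Pi_Ku^i(z)|\le C_K(1+|z|)$ for all $i$. In particular,
\begin{equation}\label{lower}
\Psi^i_K(z)-\ell^i_K(z)\ge-C_K(1+|z|),\qquad z\in K.
\end{equation}
Let $x\in A$ with $K(x)=K$. By (F2) and Jensen's inequality, $u^i(x)$ is bounded in $i$. So is $\hat\pi_x(u^i)=u^i(x)+G^i(x)$. Therefore
\[
b(x):=\sup_i\Big(|\Theta^i(K(x),x)|+\int|\Theta^i(K(x),z)|\,\hat\pi_x(dz)\Big)<\infty.
\]
Apply Koml\'os' theorem with the weight $1/(1+b(x))$. We may then assume that $\Theta^i(K(X),X)$ and $\Theta^i(K(X),Z)$ converge $\hat\pi$-a.s., and \eqref{lower} is preserved. Let $\Gamma$ be the Borel set of pairs $(K,z)$ with $z\in K\in\mathcal C$ at which $\Theta^i$ has a finite limit $\Theta(K,z)$. By Lemma~\ref{domination}, both $(K(X),X)$ and $(K(X),Z)$ belong to $\Gamma$ a.s.\ under \emph{every} coupling.

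\emph{Step 2: matching the cells.}
We construct a Borel function $\psi$ and affine functions $\ell_K$ such that
\begin{equation}\label{glue}
\psi(z)=\Theta(K,z)+\ell_K(z)\qquad\text{for all }(K,z)\in\Gamma.
\end{equation}
Extend the limit functional from the convergent sequences to a linear functional $\Lim$ on all real sequences. For an exceptional cell $K$, define $\ell_K$ by applying $\Lim$ to each coefficient of $(\ell^i_K)_i$. If $(K,z)\in\Gamma$, linearity gives
\[
\Theta(K,z)+\ell_K(z)=\Lim\big((\psi^i(z))_i\big),
\]
which does not depend on $K$. So \eqref{glue} defines $\psi$ consistently on the set $B'$ of points $z$ with $(K,z)\in\Gamma$ for some exceptional $K$. There are countably many such cells, so $B'$ and $\psi|_{B'}$ are Borel. By the definition of a free cell, $B'\cap B=\emptyset$. Set $\psi=0$ outside $B\cup B'$.

The endpoints of a free cell $K$ lie outside $B$, so $\psi$ is already defined at them. Let $\ell_K$ be the affine function with least coefficient norm for which \eqref{glue} holds at those endpoints $z$ that have $(K,z)\in\Gamma$. There are at most two such conditions, so $\ell_K$ exists, and it is Borel in $K$. On $\ri K$ define $\psi$ by \eqref{glue} where $(K,z)\in\Gamma$, and by zero elsewhere. Now $\psi$ is Borel on $\R^d$. For a one-point cell, choose a constant $\ell_K$ that satisfies \eqref{glue}. Finally, put $\phi=\psi-h$.

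\emph{Step 3: admissibility and cost.}
On each cell define
\[
\Phi_K=\ell_K+\limsup_i(\Phi^i_K-\ell^i_K),\qquad\Psi_K=\ell_K+\limsup_i(\Psi^i_K-\ell^i_K).
\]
These functions have convex epigraphs. By Step 1 and \eqref{glue}, they satisfy Definition~\ref{adm}(ii). In particular, for a.e.\ $x$ the function $\Phi_{K(x)}$ is finite at $x$ and $\hat\pi_x$-a.e. It is then less than $+\infty$ on $\ri K(x)$, and convexity at $x\in\ri K(x)$ excludes the value $-\infty$ on $K(x)$. On the negligible family of cells where $\Phi_K$ does take the value $-\infty$, replace both functions by $+\infty$. Since $\Phi^i_K+f^j\le\Psi^i_K$ for $i\ge j$, letting $i$ and then $j$ tend to infinity gives Definition~\ref{adm}(i).

Let $\pi$ be any coupling. By \eqref{lower}, \eqref{glue} and Fatou's lemma,
\[
\pi_x(\psi)-\psi(x)\le\liminf_i\big(\pi_x(\psi^i)-\psi^i(x)\big)\qquad\text{for a.e. }x.
\]
The terms on the right are nonnegative, so a second use of Fatou's lemma gives $\langle\psi\rangle\le\liminf_i\langle\psi^i\rangle$. The other terms in \eqref{cost} are handled by Fatou's lemma too, because $h^i_{k-1}$ and $h^i_k$ both converge $\nu_{k-1}$-a.e. The limiting hedge thus costs at most $c$.
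\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) follows from Lemmas~\ref{static} and~\ref{weak} and Proposition~\ref{usc}.

For (ii), regard $\ff$ as a function on a disjoint union of $m$ copies of $\R^d$. All pairs $(\nu_{k-1},\nu_k)$ are tame; when $d\le2$ this is Lemma~\ref{planar}. The functional $D$ is monotone, and it is continuous along increasing sequences by Proposition~\ref{closed}. On bounded upper semicontinuous functions it equals $S$ and is continuous along decreasing sequences. For a functional with these three properties, Choquet's capacitability theorem (in the form of \cite{Kel}, as used in \cite{BNT}) states that
\[
D(\ff)=\sup\{D(\mathbf g):\ 0\le\mathbf g\le\ff,\ \mathbf g\text{ bounded and upper semicontinuous}\}
\]
for every upper semianalytic $\ff$. The right side is at most $S(\ff)=V$, so $V=D$. Proposition~\ref{closed} with $\ff^i=\ff$ gives attainment.

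Parts (iii) and (iv) are proved in Section~\ref{sec:ex} for $d=3$ and $d=11$. For larger $d$, place the marginals in a coordinate subspace and extend the payoff.
\end{proof}

\begin{proof}[Proof of Corollary \ref{envelope}]
Let $\xi_\tau$ be the conditional law of $M_T$ given $\mathcal F_\tau$. Every competitor $\psi$ satisfies
\[
\E f(M_\tau)=\E\bar f(\xi_\tau)\le\E\,\xi_\tau(\psi)=\mu(\psi).
\]
If $U(\mu)=\infty$, take $\psi=\infty$. Otherwise let $x_0$ be the mean of $\mu$. There is one cell $K$, and Theorem~\ref{main}(ii) with \eqref{onewindow} gives an admissible pair with $\mu(\psi)-\phi(x_0)=U(\mu)$. Subtract from $\Psi_K$ an affine function that supports $\Phi_K$ at $x_0$, and extend the result by $+\infty$ outside $K$. This is a convex majorant of $f$ with $\mu$-integral $U(\mu)$. Raising it to $+\infty$ on a suitable $\mu$-null set makes it Borel, and it is then a competitor by (F1).

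As a minimum of affine majorants, $U$ is a concave majorant of $\bar f$. If $W$ is another one on a finite-dimensional simplex containing $\mu$, then Jensen's inequality gives $\E\bar f(\xi_\tau)\le W(\mu)$. Hence $U\le W$ there.
\end{proof}

\begin{remark}
Parts (ii) and (iii) of Theorem~\ref{main} settle duality with attainment in every dimension. One weaker question remains open. For $3\le d\le10$, we do not know whether the equality $V=D$ alone can fail for a Borel payoff and marginals that are not tame.
\end{remark}

\section{Examples}\label{sec:ex}
In both examples $n=1$ and the payoff does not depend on time. We use \eqref{onewindow}. By Strassen's theorem, $V$ is the supremum of $\E f(Y)$ over martingales $(X,Y,Z)$ with $X\sim\mu_0$ and $Z\sim\mu_1$.

\subsection{A smooth payoff in $\R^3$ without an optimal hedge}
Fix a Liouville number $\gamma\in(0,1)$. Call a function on $\R/2\Z$ a \emph{coboundary} if it equals $u(s+2\gamma)-u(s)$ a.e.\ for a real measurable $u$. The lacunary series argument in the next lemma is classical; see Herman \cite{Her}.

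\begin{lemma}\label{cob}
There is a smooth $c_0$ on $\R/2\Z$, with compact support in $(0,1)$ and $|c_0|\le\frac12$, such that $c_0(s)-c_0(-s)$ is not a coboundary.
\end{lemma}

\begin{proof}
Choose integers $q_k\ge2$ with $q_{k+1}\ge2q_k$ and $|\sin\pi q_k\gamma|\le q_k^{-2k}$. The function $G(s)=\sum_kq_k^{-k}\sin\pi q_ks$ is smooth and odd. The sum $G_l(s)=\sum_{j<l}G(s+2j\gamma)$ is a lacunary series whose $k$th amplitude is $q_k^{-k}|\sin\pi lq_k\gamma|/|\sin\pi q_k\gamma|$. Hence $\sup_l\|G_l\|_2=\infty$.

Zygmund's inequality \cite[Ch.~V, \S8]{Zyg} gives $\|G_l\|_4\le C\|G_l\|_2$, with $C$ independent of $l$. By the Paley--Zygmund inequality, $|G_l|\ge\frac12\|G_l\|_2$ on a set whose measure is bounded below. So the $G_l$ are not bounded in probability. For a coboundary they would be, since then $G_l=u(\cdot+2l\gamma)-u$.

Let $\chi$ be an even smooth cutoff, equal to one near $\{0,1\}$ and supported in a small neighborhood of this set. Put $H=\chi G$. Then
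\[
G-H+\tfrac12\big(H(\cdot+2\gamma)+H(\cdot-2\gamma)\big)
\]
is odd, vanishes near $\{0,1\}$, and differs from $G$ by a coboundary. Take for $c_0$ a small multiple of its restriction to $(0,1)$.
\end{proof}

\emph{The marginals.}
Let $\Delta\subset\R^3$ be a tetrahedron with the origin in its interior, and label its vertices by $(\Z/2\Z)^2$. Triangulate $\R^2$ by the lines on which $\xi_1$, $\xi_2$ or $\xi_1+\xi_2$ is an integer. Let $P:\R^2\to\partial\Delta$ be affine on each triangle and send each lattice point to the vertex labeled by its class modulo $2$. Then $P\xi=P\xi'$ exactly when $\xi'=\pm\xi$ on the torus $\R^2/2\Z^2$.

Consider the linear flow in direction $(1,\gamma)$ on this torus. Let $\Sigma$ be the union of the edges, without the countably many points whose orbits hit a vertex. Let $R:\Sigma\to\Sigma$ be the first return map. Put $s(\xi)=\xi_2-\gamma\xi_1$, and let $\varrho$ be the probability on $\Sigma$ proportional to $|ds|$ on the edges. Since $\gamma$ is irrational, $R$ preserves $\varrho$ and is ergodic. We also have $R^{-1}(-\xi)=-R\xi$, so $\iota\xi:=-R\xi$ is an involution that preserves $\varrho$.

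For $\xi\in\Sigma$, put $a=P\xi$ and $b=PR\xi$. The segment $[a,b]$ is a chord of a facet of $\Delta$, and $\iota$ exchanges its endpoints. Let $\xi\sim\varrho$ and $X=\frac23(a+b)$. Given $\xi$, let $Z$ have the law
\[
p_\xi=\tfrac13(\delta_a+\delta_b)+\tfrac16(\delta_{2a}+\delta_{2b}),
\]
whose mean is $X$. Let $\mu_0$ and $\mu_1$ be the laws of $X$ and $Z$. Note that $X$ determines $\xi$ up to $\iota$. We write $\sigma_z=2\delta_z-\delta_{2z}$.

\begin{lemma}\label{unique}
This is the only martingale coupling of $\mu_0$ and $\mu_1$.
\end{lemma}

\begin{proof}
Let $\pi$ be any martingale coupling, and let $N$ be the Minkowski gauge of $\Delta$. It is the maximum of four linear forms $N_F$, and $N=N_F$ exactly on the cone over the facet $F$. Let $F$ be the facet whose interior contains $X/N(X)$. Then
\[
\E_\pi[N(Z)-N_F(Z)]=\mu_1(N)-\mu_0(N)=\tfrac43-\tfrac43=0.
\]
So $Z$ lies in the cone over $F$.

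Let $q$ be $s^2$ minus its piecewise affine interpolation at the lattice points. It is invariant under lattice translations and under $\xi\mapsto-\xi$. Hence $Q(rP\xi)=rq(\xi)$, $r\ge0$, defines a continuous function on $\R^3$. On the cone over $F$ it equals $L_F^2/N_F$ plus a linear form. Here $L_F$ is the linear form with $L_F\circ P=s$ on one chosen triangle mapped onto $F$. Subtracting the tangent of $Q$ at $X$ gives
\[
\mu_1(Q)-\mu_0(Q)=\E_\pi\Big[N(Z)\Big(\frac{L_F(Z)}{N(Z)}-\frac{L_F(X)}{N(X)}\Big)^2\Big].
\]
The right side vanishes for our coupling, and therefore for $\pi$. Thus $Z/N(Z)$ lies on the chord $[a,b]$. As $\mu_1$ is carried by the edges of $\Delta$ and $2\Delta$, we get $Z\in\{a,b,2a,2b\}$.

Up to scaling, $\sigma_b-\sigma_a$ is the only affine dependence among these four points. So $\pi_X=p_\xi+j(\xi)(\sigma_b-\sigma_a)$ for a bounded measurable $j$ with $j\circ\iota=-j$. Since the second marginal is $\mu_1$, every bounded Borel function $v$ on $\partial\Delta$ satisfies
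\[
0=\int j(\xi)\big(v(PR\xi)-v(P\xi)\big)\,d\varrho=\int(j\circ R^{-1}-j)\,(v\circ P)\,d\varrho.
\]
The relation $j\circ\iota=-j$ shows that $j\circ R^{-1}-j$ is even, so it has the form $v\circ P$. It must therefore vanish a.e. By ergodicity $j$ is constant, and $j\circ\iota=-j$ gives $j=0$.
\end{proof}

\emph{The payoff.}
Define $c$ on $\Sigma$ by $c(0,s)=c_0(s)$ and $c(\iota(0,s))=-c_0(s)$ for $0<s<1$, and by $c=0$ elsewhere. Then $c\circ\iota=-c$. On the trapezoid $K_\xi=\operatorname{conv}\{a,b,2a,2b\}$ use the coordinates
\[
(r,w)\longmapsto r\,\frac{a+b}2+w\,\frac{b-a}2,\qquad1\le r\le2,\quad|w|\le r.
\]
Let $\Psi_\xi$ be the largest convex function on $K_\xi$ with values $-c(\xi),c(\xi),0,0$ at $a,b,2a,2b$. Then $\Psi_{\iota\xi}=\Psi_\xi$. This function equals $c(\xi)w$ on the side $r=1$ and vanishes on the side $r=2$. It vanishes identically if $c(\xi)=0$. Comparing values at the vertices gives
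\begin{equation}\label{minor}
\Psi_\xi\ge\max\{c(\xi)w+1-r,\ r-2\}\ge-1.
\end{equation}
Call $(1,\pm\frac12)$ and $(2,\pm1)$ the \emph{exercise points} of $K_\xi$.

We claim that there is a smooth $g\ge-1$ on $\R^3$, equal to $-1$ outside a compact set, such that for every $\xi$
\begin{equation}\label{touch}
g\le\Psi_\xi\text{ on }K_\xi,\quad\text{with equality at the exercise points.}
\end{equation}
These conditions are preserved by convex combinations. Using a partition of unity, it suffices to find $g$ near each point $y\in\R^3$. Let $E$ be the closure of the set of all exercise points. Let $C$ be the compact union of the trapezoids over the chords that start at $P(0,s)$, $s\in\supp c_0$.

Near $y\notin E$ take $g=-1$, and near $y\in E\setminus C$ take $g=0$. Now let $y\in E\cap C$. Chords degenerate only at vertices. So $E$ meets the boundaries of the four cones only on the rays through the vertices of $\Delta$, and $C$ avoids these rays. Hence $y$ lies in an open cone, and $(r,s,w)$ are smooth coordinates near $y$. Take $g=c_0(s)w+1-r$ if $r(y)=1$, and $g=r-2$ if $r(y)=2$. By \eqref{minor}, this works on a small neighborhood of $y$, and the claim is proved.

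Our payoff is $f=g+1\in C_c^\infty(\R^3)$. For any martingale $(X,Y,Z)$ with the given marginals, Lemma~\ref{unique} gives $Y\in K_\xi$ and
\[
\E g(Y)\le\E\Psi_\xi(Z)=\int p_\xi(\Psi_\xi)\,d\varrho=0.
\]
Equality holds in the following model. Let $\varepsilon$ be a fair sign, independent of $\xi$, with both known at time $0$. From $X=(\frac43,0)$, move to $Y=(1,\varepsilon/2)$ with probability $\frac23$ and to $Y=(2,-\varepsilon)$ with probability $\frac13$. Then move as a martingale to the endpoints of the side that contains $Y$. This gives
\begin{equation}\label{model}
\operatorname{Law}(Z\,|\,\xi,\varepsilon)=p_\xi+\frac{\varepsilon}{12}(\sigma_b-\sigma_a),\qquad
\E[f(Y)\,|\,\xi,\varepsilon]=1+\frac{\varepsilon\,c(\xi)}3.
\end{equation}
Hence $V=1$, and $D=1$ by Theorem~\ref{main}(i).

\emph{Non-attainment.}
Suppose that an admissible pair $(\phi,\psi)$ has cost $1$. The argument for \eqref{conditional} gives
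\[
\E[f(Y)\,|\,\xi,\varepsilon]\le\E[\psi(Z)\,|\,\xi,\varepsilon]-\phi(X).
\]
The left side has mean $1$ and the right side has mean at most $1$, so equality holds a.s. Subtract the identities for $\varepsilon=1$ and $\varepsilon=-1$, and put $v(z)=\sigma_z(\psi)$. By \eqref{model},
\begin{equation}\label{cohom}
v(PR\xi)-v(P\xi)=4c(\xi)\qquad\varrho\text{-a.e.}
\end{equation}
Sum this along the orbit from $(0,s)$ to $(2,s+2\gamma)$. Only the first and last chords can contribute. With $u(s)=\frac14v(P(0,s))$ we obtain
\[
u(s+2\gamma)-u(s)=c_0(s)-c_0(-s-2\gamma)\qquad\text{a.e.}
\]
Since $c_0(-s-2\gamma)-c_0(-s)$ is a coboundary, so is $c_0(s)-c_0(-s)$. This contradicts Lemma~\ref{cob} and proves Theorem~\ref{main}(iii).

\begin{remark}
The obstruction does not depend on our choice of dual class. The argument excludes all real Borel $\lambda_0,\lambda_1$ for which $\lambda_0(X)+\lambda_1(Z)$, together with trading gains of conditional mean zero, replicates $f(Y)$ in the optimal model above. It also applies to the European cost $\Psi_\xi(Z)$. An identity $\lambda_0(X)+\lambda_1(Z)+H(X)\cdot(Z-X)=\Psi_\xi(Z)$, integrated against $\sigma_b-\sigma_a$, gives \eqref{cohom} with $v(z)=\sigma_z(\lambda_1)$. So the dual optimizers of \cite{DM} cannot in general be chosen measurable when $d\ge3$.
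\end{remark}

\subsection{A duality gap in $\R^{11}$}
Equip $\{0,1\}^{\mathbb N}$ with the fair coin measure. Let $\omega^k$ denote $\omega$ with its $k$th coordinate flipped. Call $\omega'$ a \emph{neighbor} of $\omega$ if they differ in at most one coordinate. Put $t=\sum_{k\ge1}\omega_k10^{-k}$ and $p=\sum_{k\ge1}\omega_k10^{-3k}$, and define
\[
z(\omega)=(t,t^2,\dots,t^6,\,p,pt,pt^2,pt^3,\,p^2),\qquad
x(\omega)=\tfrac34z(\omega)+\sum_{k\ge1}2^{-k-2}z(\omega^k).
\]
Let $\mu_0$ and $\mu_1$ be the laws of $x(\omega)$ and $z(\omega)$. Flips preserve the coin measure, so the weights in $x(\omega)$ define a martingale coupling $\pi^0$. Let $f$ be the indicator of the $\sigma$-compact set of points
\begin{equation}\label{triples}
\tfrac13\big(z(\omega^{k_1})+z(\omega^{k_2})+z(\omega^{k_3})\big),\qquad k_1<k_2<k_3,\quad\omega_{k_1}=\omega_{k_2}=\omega_{k_3}=1.
\end{equation}

We first show that $V\le\frac12$. For fixed $\omega$, the expression $(p'-p-(t'-t)^3)^2$ is a nonnegative affine function of $z(\omega')$. It vanishes exactly at the neighbors of $\omega$. To see this, suppose that the first two differences occur at $k<l$, and let $\eta=\omega'_k-\omega_k$. Then
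\[
\big|(t'-t)^3-\eta10^{-3k}\big|\ge3\big(\tfrac89\big)^310^{-2k-l}>2\cdot10^{-3l}\ge\big|p'-p-\eta10^{-3k}\big|.
\]
It follows that $x(\cdot)$ is injective. It also follows that every martingale coupling has the form $(x(\omega),z(\omega'))$, where $\omega$ and $\omega'$ are neighboring fair coin sequences. Raising and lowering any given coordinate are equally likely, so the probability that some coordinate is lowered is at most $\frac12$.

Suppose that $Y$ is the point \eqref{triples} built from a sequence $\bar\omega$. The polynomial $\prod_{i=1}^3(t-t(\bar\omega^{k_i}))^2$ is a nonnegative affine function of $z$ that vanishes at $Y$. So, given $(X,Y)$, the sequence $\omega'$ is concentrated on the three points $\bar\omega^{k_i}$. It charges each of them, because their images under $z$ are affinely independent. Their only common neighbor is $\bar\omega$. Hence $\omega=\bar\omega$, and a coordinate is lowered. This proves $V\le\frac12$.

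Now let $(\phi,\psi)$ be admissible, and put $v=\psi\circ z$. Approximation by functions of finitely many coordinates shows that $v(\omega^k)\to v(\omega)$ in probability, hence a.s.\ along a subsequence. Almost surely $\omega_k=1$ for infinitely many $k$ in that subsequence. Fix a typical $\omega$, let $K=K(x(\omega))$, and let $\ell$ support $\Phi_K$ at $x(\omega)$. Since $\pi^0$ charges all neighbors, $\Psi_K=\psi$ at each of their images. For a point $y$ as in \eqref{triples},
\[
\tfrac13\sum_{i=1}^3v(\omega^{k_i})\ge\Psi_K(y)\ge\ell(y)+1.
\]
Letting the $k_i$ tend to infinity along the subsequence gives $v(\omega)\ge\ell(z(\omega))+1$. At the other neighbors we have $\psi\ge\ell$. Therefore $\pi^0_x(\psi)-\phi(x)\ge\frac34$ for a.e.\ $x$. By \eqref{onewindow}, $D\ge\frac34>V$, which proves Theorem~\ref{main}(iv).

\appendix
\section{Proofs of Lemmas \ref{static} and \ref{planar}}

\begin{proof}[Proof of Lemma \ref{static}]
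Let $M$ be any right-continuous martingale with the given marginals, and let $\tau$ be a stopping time. Define $\kappa$ by $\tau\in J_\kappa$. Let $\theta_k$ be the law of $M_\tau$ on $\{\kappa=k\}$. Let $\alpha_k$ and $\beta_k$ be the laws of $M_{s_k}$ on $\{\kappa>k\}$ and $\{\kappa\le k\}$. Put $\tau_k=(\tau\vee s_{k-1})\wedge s_k$. Optional sampling from $s_{k-1}$ to $\tau_k$ on $\{\kappa\ge k\}\in\mathcal F_{s_{k-1}}$ gives the first order relation in \eqref{plan}. Optional sampling from $\tau_k$ to $s_k$ on $\{\kappa\le k\}\in\mathcal F_{\tau_k}$ gives the second. Thus
\[
\E f(\tau,M_\tau)\le\sum_k\theta_k(f_k)\le S(\ff).
\]

Conversely, realize a plan as in Section~\ref{sec:form}, generating each step from a new independent uniform variable. In a one-point window we have $\nu_{k-1}=\nu_k$, so strict Jensen's inequality gives $X_{k-1}=Y_k=X_k$ a.s. Fix a small $\varepsilon>0$. Use $\mathcal F_0$ to generate $X_0$ and the first window. For an open window $J_k$, generate $Y_k$ and the decision $\{\kappa=k\}$ from the Brownian increments on $[s_{k-1},s_{k-1}+\varepsilon]$. Generate $X_k$ and the following one-point window from the increments on $[s_k-\varepsilon,s_k]$.

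By martingale representation, $M_t=\E[X_m|\mathcal F_t]$ has a continuous version. It satisfies $M_{s_k}=X_k$. For open $J_k$ it equals $Y_k$ on $J_k^\varepsilon=[s_{k-1}+\varepsilon,s_k-\varepsilon]$. For one-point windows put $J_k^\varepsilon=J_k$. The Jankov--von Neumann theorem gives universally measurable $u_k:\R^d\to J_k^\varepsilon$ with
\[
f(u_k(y),y)\ge\min\Big\{\sup_{t\in J_k^\varepsilon}f(t,y),\ \frac1\varepsilon\Big\}-\varepsilon.
\]
Set $\tau=u_\kappa(Y_\kappa)$, and $\tau=T$ if $\kappa=\infty$. This is a stopping time, and $M_\tau=Y_\kappa$ when $\kappa$ is finite. Letting $\varepsilon\downarrow0$, monotone convergence gives $V\ge\sum_k\theta_k(f_k)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{planar}]
There are only countably many $d$-dimensional cells, since their interiors are disjoint. It remains to count the one-dimensional cells in the plane that are not free. We use a variant of the argument for Moore's theorem on disjoint triods.

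For such a cell $K$, choose $p\in\ri K$ that lies in another cell $K'$. The cell $K'$ is not contained in the line of $K$, since otherwise the two relative interiors would meet. Choose $q\in\ri K'$ off that line, so that $(p,q]\subset\ri K'$. Also choose $v\ne0$ with $[p-v,p+v]\subset\ri K$.

Suppose that there are uncountably many such cells. Then the data $(p,v,q)$ of one of them, $K$, are the limit of the data $(p_j,v_j,q_j)$ of distinct cells $K_j\ne K$. Use affine coordinates in which $p=0$, $v=(1,0)$ and $q=(0,1)$. The segment $[p_j-v_j,p_j+v_j]$ converges to $[-v,v]$ and is disjoint from it. So for large $j$, its part with first coordinate in $[-\frac12,\frac12]$ lies strictly above or strictly below the horizontal axis.

If it lies above, it crosses $(p,q]\subset\ri K'$. Then $K_j=K'$, which can happen for at most one $j$. If it lies below, then $(p_j,q_j]\subset\ri K_j'$ crosses $\ri K$. Then $K_j'=K$, which is impossible because $q_j\notin K$ for large $j$. This contradiction proves the lemma.
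\end{proof}

\begin{thebibliography}{99}
\bibitem{ADOT} A. Aksamit, S. Deng, J. Ob\l\'oj and X. Tan. The robust pricing--hedging duality for American options in discrete time financial markets. \emph{Math. Finance} 29 (2019).
\bibitem{BCS} E. Bayraktar, A. M. G. Cox and Y. Stoev. Martingale optimal transport with stopping. \emph{SIAM J. Control Optim.} 56 (2018). arXiv:1701.06231.
\bibitem{BLS} M. Beiglb\"ock, C. L\'eonard and W. Schachermayer. A generalized dual maximizer for the Monge--Kantorovich transport problem. \emph{ESAIM Probab. Stat.} 16 (2012).
\bibitem{BNT} M. Beiglb\"ock, M. Nutz and N. Touzi. Complete duality for martingale optimal transport on the line. \emph{Ann. Probab.} 45 (2017), 3038--3074.
\bibitem{CLS} C. Che, T. Lim and Y. Sun. Dual attainment in multi-period multi-asset martingale optimal transport and its computation. arXiv:2602.02996.
\bibitem{CK} A. M. G. Cox and S. K\"allblad. Model-independent bounds for Asian options: a dynamic programming approach. \emph{SIAM J. Control Optim.} 55 (2017).
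\bibitem{DM} H. De March. Quasi-sure duality for multi-dimensional martingale optimal transport. arXiv:1805.01757.
\bibitem{DMT} H. De March and N. Touzi. Irreducible convex paving for decomposition of multidimensional martingale transport plans. \emph{Ann. Probab.} 47 (2019). arXiv:1702.08298.
\bibitem{DK} P. Dworczak and A. Kolotilin. The persuasion duality. \emph{Theor. Econ.} 19 (2024). arXiv:1910.11392.
\bibitem{GO} I. Guo and J. Ob\l\'oj. Robust pricing and hedging of American options in continuous time. arXiv:2510.05463.
\bibitem{Her} M. R. Herman. $L^2$ regularity of measurable solutions of a finite-difference equation of the circle. \emph{Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem{HS} S. Herrmann and F. Stebegg. Robust pricing and hedging around the globe. \emph{Ann. Appl. Probab.} 29 (2019). arXiv:1707.08545.
\bibitem{HN} D. Hobson and A. Neuberger. Model uncertainty and the pricing of American options. \emph{Finance Stoch.} 21 (2017).
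\bibitem{HNo} D. Hobson and D. Norgilas. Model-independent upper bounds for the prices of Bermudan options with convex payoffs. arXiv:2503.13328.
\bibitem{Kec} A. S. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.
\bibitem{Kel} H. G. Kellerer. Duality theorems for marginal problems. \emph{Z. Wahrsch. Verw. Gebiete} 67 (1984), 399--432.
\bibitem{Kom} J. Koml\'os. A generalization of a problem of Steinhaus. \emph{Acta Math. Acad. Sci. Hungar.} 18 (1967), 217--229.
\bibitem{Lim} T. Lim. Optimal exercise decision of American options under model uncertainty. arXiv:2310.14473.
\bibitem{NST} M. Nutz, F. Stebegg and X. Tan. Multiperiod martingale transport. \emph{Stochastic Process. Appl.} 130 (2020).
\bibitem{Str} V. Strassen. The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} 36 (1965), 423--439.
\bibitem{Zyg} A. Zygmund. \emph{Trigonometric Series}, Vol.~I. Cambridge University Press, second edition, 1959.
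\end{thebibliography}

\end{document}
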